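\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cD}{{\cal D}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{All polynomial Lax representations of the generalized Riemann equations and their smallest size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the Lax representations of the generalized Riemann equation $(\partial_t+u\partial_x)^Nu=0$ which are polynomial in the derivatives, for every $N$, every matrix size and every differential order. Each of them is gauge equivalent to one of first order, and their gauge classes are in bijection with the gauge classes of connections on $\mathbb R^{N+1}$. In the known $N\times N$ representation the spectral problem contains only derivatives of the fields. We show that the smallest irreducible representation of this kind which determines the whole system has size $\lceil N/2\rceil+1$. Allowing undifferentiated fields, we obtain a $2\times2$ and a second-order scalar representation for every $N\ge2$.
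\end{abstract}

\section*{Introduction.}

The simplest equation of hydrodynamic type is the Riemann equation $u_t+uu_x=0$. Following an observation of Holm and Pavlov, it was extended in \cite{GPPP,PP,PAPP} to the family
\[
(\partial_t+u\partial_x)^Nu=0,\qquad N=1,2,\dots
\]
The member $N=2$ is well understood through its links with the Gurevich--Zybin system \cite{Pav} and with the Hunter--Saxton equation \cite{HS}.

For $N=3,4$ the first Lax pairs \cite{GPPP,PP,PAPP} contained auxiliary functions, subject to further differential equations. Popowicz \cite{Pop} found an explicit polynomial $N\times N$ pair for all $N\geq 2$, and reduced it to a scalar problem of order $N$ when $N=2,3$. An equivalent pair was derived by differential-algebraic methods in \cite{PAPP2}. Conserved densities containing arbitrary functions were later constructed for $N=2,3,4$ in \cite{GTLF}. We know of no pair of size less than $N$ which determines the whole system, and of no classification of the Lax pairs of these equations.

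Here we prove the following.
\begin{itemize}
\item Every Lax pair which is polynomial in the derivatives, whatever its size and order, is gauge equivalent to an explicit pair linear in the first derivatives. This gives all such pairs up to gauge equivalence (Theorem \ref{t1}).
\item The irreducible pairs whose spectral problem contains only derivatives of the fields, as in \cite{Pop}, are classified by two constant matrices $C,M$ with $(\ad C)^{N+1}M=0$ (Theorem \ref{t2}). For $N\ge2$, the smallest size at which they determine the whole system is exactly $\lceil N/2\rceil+1$ (Theorem \ref{t3}). This is less than $N$ for all $N\ge4$.
\item If undifferentiated fields are allowed, size two is enough for every $N\ge2$ (Theorem \ref{t4}). The corresponding scalar problem has second order.
\end{itemize}

We use the characteristic matrices of Marvan \cite{Mar} and Sakovich \cite{Sak1}. Local normal forms for Lax pairs of a given order are known for general evolution systems \cite{IM}. For our equations, however, no local argument can bound the order, because rational pairs of arbitrarily high order exist. We attach to a Lax pair a matrix version of the classical Poincar\'e--Cartan form and study its curvature as $u_x\to\infty$. The evolution carries an infinite slope to a finite one, which lets us apply Liouville's theorem. This step is modelled on the proof that holomorphic connections on rationally connected varieties are flat; see for example \cite{LS,BS}.

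The first section describes the equation as a flow on jets. The second contains the classification, and the third treats the pairs built from derivatives only. The $2\times2$ and scalar representations are given in the fourth section. The fifth shows that the classification does not extend to rational pairs.

\section{Generalized Riemann equation.}

Put $u_0=x$, $u_1=u$ and $u_{N+1}=0$. The equation is equivalent to the system
\begin{equation}\label{sys}
\Delta_k:=u_{k,t}+u_1u_{k,x}-u_{k+1}=0,\qquad k=1,\dots,N .
\end{equation}
Write $y=(u_0,\dots,u_N)$, $\partial_k=\partial/\partial u_k$ and $u_k^{(j)}=\partial_x^ju_k$. Let $w$ denote the collection of all $u_k^{(j)}$ with $k,j\ge1$. Throughout, $u_{0,x}=1$.

A function of $t,y$ and finitely many of the $w$ is called \emph{regular} if it is smooth for all real $(t,y)$ and all complex $w$, and holomorphic in $w$. Every polynomial in the derivatives with coefficients smooth in $(t,x,u_1,\dots,u_N)$ is regular.

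Let $D$ be the total $x$-derivative, and let $\cD=D_t+u_1D$, where $D_t$ is computed by means of \eqref{sys}. The derivation $\cD$ is determined by
\begin{equation}\label{rules}
\cD t=1,\qquad \cD u_k=u_{k+1}\quad(0\le k\le N),\qquad [\cD,D]=-u_{1,x}D .
\end{equation}
By induction, for $j\geq1$ the function $\cD u_k^{(j)}$ is a polynomial without constant term in the derivatives of orders $1,\dots,j$. Hence $\cD$ is a vector field on the space of jets of any finite order $r$, and it is tangent to the set $w=0$.

Its flow $\phi_\tau$ is explicit. Define the shift $J$ by $(Jy)_k=u_{k+1}$. A polynomial curve $\gamma(\xi)$ in $\mathbb C^{N+1}$ with $\gamma(0)=y$ and $\gamma_0'(0)\neq0$ defines the jet
\begin{equation}\label{jet}
u_k^{(j)}=\Big(\frac1{\gamma_0'}\,\partial_\xi\Big)^j\gamma_k\Big|_{\xi=0},
\end{equation}
which does not depend on the parametrization. If $\gamma$ is replaced by $e^{\tau J}\gamma$ and $t$ by $t+\tau$, then $\partial_\tau$ and $(\gamma_0')^{-1}\partial_\xi$ obey the rules \eqref{rules}. So this replacement is the flow $\phi_\tau$. It exists as long as
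\begin{equation}\label{q}
q(\tau)=1+\sum_{k=1}^N\frac{\tau^k}{k!}\,u_{k,x}
\end{equation}
stays different from zero. The components of $a=e^{-tJ}y$,
\[
a_k=\sum_{i=0}^{N-k}\frac{(-t)^i}{i!}\,u_{k+i},\qquad k=0,\dots,N,
\]
are the usual invariants of the characteristics: $\cD a_k=0$.

\section{Matrix Lax representations.}

A \emph{Lax pair} of size $n$ consists of regular $n\times n$ matrices $A,C$ such that
\[
\Psi_x=A\Psi,\qquad \Psi_t=(C-u_1A)\Psi
\]
is compatible by virtue of \eqref{sys}. Any time matrix can be written as $C-u_1A$, so this form is no restriction. With $\nabla X=DX-[A,X]$, compatibility means
\begin{equation}\label{zc}
\cD A+u_{1,x}A=\nabla C .
\end{equation}
A regular invertible matrix $G$ acts by the gauge transformation
\[
\tilde A=G^{-1}AG-G^{-1}DG,\qquad \tilde C=G^{-1}CG-G^{-1}\cD G .
\]

\subsection{The connection of a Lax pair.}

We use differential forms in $y,w$ with regular coefficients, treating $t$ as a parameter. Let $L$ be the Lie derivative along $\cD$; it acts as $\cD$ on functions and commutes with $d$. Let $\iota_D$ be the contraction with $D$, and put $\theta_k^{(j)}=du_k^{(j)}-u_k^{(j+1)}dx$ for $k\ge1$, $j\geq0$. Then $\iota_D\theta_k^{(j)}=0$ and $\iota_Dd\theta_k^{(j)}=\theta_k^{(j+1)}$. From \eqref{rules},
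\begin{equation}\label{cartan}
\iota_DL=(L+u_{1,x})\,\iota_D,\qquad
L\theta_k^{(0)}=\theta_{k+1}^{(0)}-u_{k,x}\theta_1^{(0)} .
\end{equation}
Define the finite sums
\begin{equation}\label{P}
P_{k,j}=\sum_{i\ge0}(-\nabla)^i\frac{\partial A}{\partial u_k^{(i+j+1)}},\qquad
\chi_k=\sum_{i\ge0}(-\nabla)^i\frac{\partial A}{\partial u_k^{(i)}},
\end{equation}
and the forms
\begin{equation}\label{Theta}
\Theta=A\,dx+\sum_{k\ge1,\;j\ge0}P_{k,j}\theta_k^{(j)},\qquad F=d\Theta-\Theta\wedge\Theta .
\end{equation}
The $\chi_k$ are the characteristic matrices of \cite{Mar,Sak1}. For $n=1$, $\Theta$ is the Poincar\'e--Cartan form of the density $A$.

\begin{lemma}\label{l1}
(i) $\Theta$ is the only one-form such that $\iota_D\Theta=A$ and $\iota_DF$ is a combination of the $\theta_k^{(0)}$. More precisely,
\begin{equation}\label{iF}
\iota_DF=-\sum_{k=1}^N\chi_k\theta_k^{(0)} .
\end{equation}
(ii) A gauge transformation replaces $\Theta$ by $G^{-1}\Theta G-G^{-1}dG$, and $F,\chi_k$ by $G^{-1}FG$, $G^{-1}\chi_kG$.

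\noindent
(iii) Equation \eqref{zc} is equivalent to
\begin{equation}\label{inv}
L\Theta=dC+[C,\Theta].
\end{equation}
\end{lemma}

\begin{proof}
Any one-form with $\iota_D\Theta=A$ has the shape \eqref{Theta} with some coefficients $P_{k,j}$. Putting $P_{k,-1}=0$, we have
\[
\iota_DF=\sum_{k,j}\Big(\nabla P_{k,j}+P_{k,j-1}-\frac{\partial A}{\partial u_k^{(j)}}\Big)\theta_k^{(j)} .
\]
The vanishing of the terms with $j\ge1$ determines the $P_{k,j}$ by descending induction and gives \eqref{P}. The terms with $j=0$ give \eqref{iF}. This proves (i), and (ii) follows from the uniqueness.

Let $\Xi=L\Theta-dC-[C,\Theta]$. By \eqref{cartan}, $\iota_D\Xi=\cD A+u_{1,x}A-\nabla C$, so \eqref{inv} implies \eqref{zc}. Conversely, if \eqref{zc} holds, then $\Xi=\sum Q_{k,j}\theta_k^{(j)}$ with finitely many nonzero $Q_{k,j}$. Contract the identity
\[
d\Xi-\Theta\wedge\Xi-\Xi\wedge\Theta=LF-[C,F]
\]
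with $D$. With $Q_{k,-1}=0$, the result is
\[
\sum_{k,j}(\nabla Q_{k,j}+Q_{k,j-1})\theta_k^{(j)}=(L+u_{1,x})\,\iota_DF-[C,\iota_DF].
\]
By \eqref{cartan} and \eqref{iF}, the right side contains only the $\theta_k^{(0)}$. Thus $Q_{k,j-1}=-\nabla Q_{k,j}$ for $j\ge1$, and descending induction gives $\Xi=0$.
\end{proof}

\subsection{The classification.}

\begin{lemma}\label{l2}
For every Lax pair, $\iota_YF=0$ for all $Y=\partial/\partial u_k^{(j)}$ with $j\ge1$.
\end{lemma}

\begin{proof}
We work with jets of an order $r\geq 1$ on which $\Theta$ and $C$ are defined. Let $z(s)$, $s\in\mathbb C$, be a line on which $u_{1,x}=s$ and all other coordinates are fixed. Let $U(s)$ solve
\[
U'=\Theta_{z(s)}(\partial/\partial u_{1,x})\,U,\qquad U(0)=I .
\]
This matrix is entire and invertible. Let $Z$ be any coordinate vector field in $y$ or $w$. Then
\[
f(s)=U(s)^{-1}F_{z(s)}(Y,Z)\,U(s)
\]
is entire. By Liouville's theorem it suffices to show that $f(s)\to0$ as $s\to\infty$.

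\emph{Transport in time.} Choose $\varepsilon>0$ such that $|\sum_{k\ge2}\tau^ku_{k,x}/k!|\le1/2$ for $|\tau|\le\varepsilon$. We take $\tau=\varepsilon$ on the half-plane $\operatorname{Re}s\ge0$, and $\tau=-\varepsilon$ on the half-plane $\operatorname{Re}s\le0$. Fix one of these two cases. By \eqref{q}, $\operatorname{Re}q\ge1/2$ at all times between $0$ and $\tau$. So $\phi_\tau$ is defined near $z(s)$ for every $s$ in the half-plane.

There define $G_\tau$ by $\partial_\tau G_\tau=(\phi_\tau^*C)G_\tau$, $G_0=I$. Then
\begin{equation}\label{transport}
\phi_\tau^*\Theta=G_\tau\Theta G_\tau^{-1}+dG_\tau\,G_\tau^{-1},\qquad
\phi_\tau^*F=G_\tau FG_\tau^{-1}.
\end{equation}
Indeed, by \eqref{inv} both sides of the first equality solve the linear equation $\partial_\tau X=d(\phi_\tau^*C)+[\phi_\tau^*C,X]$ with $X|_{\tau=0}=\Theta$. The second equality follows from the first.

\emph{Behaviour at infinite slope.} Replace $w$ by the coordinates
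\[
\sigma=1/u_{1,x},\qquad \hat u_k^{(j)}=\sigma^ju_k^{(j)},\quad (k,j)\ne(1,1),
\]
and put $\hat u_1^{(1)}=1$. The jet is represented by the curve
\[
\gamma_0=u_0+\sigma\xi,\qquad \gamma_k=u_k+\sum_{j=1}^r\hat u_k^{(j)}\frac{\xi^j}{j!}.
\]
Apply \eqref{jet} to $e^{\tau J}\gamma$. The $w$-components of $\phi_\tau$ are then rational functions of $(\sigma,\hat u)$ alone, and their denominators are powers of
\[
\sigma+\tau+\sum_{k\ge2}\frac{\tau^k}{k!}\,\hat u_k^{(1)} .
\]
Since $\tau\neq0$, they are holomorphic at the origin of these coordinates.

Along our line the coordinates $\hat u_k^{(j)}$ are constant multiples of $\sigma^j$. Hence $\zeta(\sigma)=\phi_\tau(z(1/\sigma))$ extends holomorphically to a disc around $\sigma=0$, with $t$ and $y$ constant on it. In the new coordinates the vector field $Y$ is
\[
\sigma^j\frac{\partial}{\partial\hat u_k^{(j)}}\qquad\text{or}\qquad
\frac{\partial}{\partial u_{1,x}}=-\sigma^2\frac{\partial}{\partial\sigma}-\sigma\sum_{(k,j)\ne(1,1)}j\,\hat u_k^{(j)}\frac{\partial}{\partial\hat u_k^{(j)}} .
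\]
The images of the $\partial_k$ under $\phi_\tau$ are constant vectors. Therefore, along the line,
\begin{equation}\label{decay}
\phi_{\tau*}Y=O(\sigma),\qquad \phi_{\tau*}Z=O(1).
\end{equation}

\emph{Comparison of frames.} Let $V(\sigma)$ be an invertible holomorphic solution of $dV=(\zeta^*\Theta)V$ on the disc. By \eqref{transport}, $G_\tau(z(s))U(s)$ and $V(1/s)$ solve the same linear equation. The part of the half-plane outside a large circle is connected, so there $G_\tau U=V\Gamma$ with a constant invertible $\Gamma$. By \eqref{transport} and \eqref{decay},
\[
f(s)=\Gamma^{-1}V^{-1}\,F_{\zeta(1/s)}(\phi_{\tau*}Y,\phi_{\tau*}Z)\,V\Gamma=O(1/s).
\]
This holds on both closed half-planes, so $f=0$.
\end{proof}

\begin{theorem}\label{t1}
Let $N\ge1$, and let $(A,C)$ be a Lax pair of any size and order.

\noindent
(a) It is gauge equivalent to the pair
\begin{equation}\label{nf}
\tilde A=\sum_{k=0}^NA_k(t,y)\,u_{k,x},\qquad \tilde C=C|_{w=0},
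\end{equation}
where $A_0=A|_{w=0}$ and $A_k=P_{k,0}|_{w=0}$ for $k\geq 1$. Matrices $A_k,\tilde C$ depending on $t,y$ give a Lax pair if and only if
\begin{equation}\label{det}
\cD A_k+A_{k-1}=\partial_k\tilde C+[\tilde C,A_k],\qquad k=0,\dots,N,\quad A_{-1}=0 .
\end{equation}
(b) It is also gauge equivalent to
\begin{equation}\label{general}
\Psi_x=\sum_{k=0}^N\alpha_k(a_0,\dots,a_N)\,a_{k,x}\,\Psi,\qquad \Psi_t=-u_1\Psi_x ,
\end{equation}
with smooth matrices $\alpha_k$. Every choice of the $\alpha_k$ gives a Lax pair. Two such pairs are gauge equivalent if and only if the connections $\sum\alpha_kda_k$ on $\mathbb R^{N+1}$ are gauge equivalent.
\end{theorem}

\begin{proof}
(a) Let $X=\sum_{k,j\ge1}u_k^{(j)}\partial/\partial u_k^{(j)}$. Let $G(t,y,w)=g(1)$, where
\[
g'(\rho)=\Theta_{(t,y,\rho w)}(w)\,g(\rho),\qquad g(0)=I ,
\]
and $w$ is regarded as a tangent vector in the derivative variables. The matrix $G$ is regular and invertible, $G|_{w=0}=I$, and $XG=\Theta(X)G$. So in the new gauge $\iota_X\tilde\Theta=0$.

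By Lemma \ref{l2}, also $\iota_Xd\tilde\Theta=\iota_X\tilde F=0$. Thus $\tilde\Theta$ is invariant under $w\mapsto\rho w$ for $\rho>0$. Letting $\rho\to0$, we see that $\tilde\Theta$ is the pull-back of the restriction of $\Theta$ to $w=0$:
\[
\tilde\Theta=\sum_{k=0}^NA_k(t,y)\,du_k .
\]
Contraction with $D$ gives $\tilde A$.

Next, $L\tilde\Theta=\sum(\cD A_k+A_{k-1})du_k$. Hence \eqref{inv} says exactly that $\tilde C$ does not depend on $w$ and that \eqref{det} holds. Since $\cD$ is tangent to $w=0$, where $G=I$, we have $\tilde C=C|_{w=0}$. For any matrix $\tilde A$ of the form \eqref{nf} the one-form \eqref{Theta} is $\sum A_kdu_k$, so \eqref{det} is also sufficient.

(b) In the coordinates $(t,a)$, the derivation $\cD$ acts on functions of $t,y$ as $\partial/\partial t$. The linear equation $\cD G=\tilde CG$, $G|_{t=0}=I$, has a global invertible solution $G(t,y)$, and this gauge makes $C=0$. Then \eqref{inv} reads $L\Theta=0$, which means $\Theta=\sum\alpha_k(a)da_k$.

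A gauge transformation between two such pairs satisfies $dG=\Theta G-G\tilde\Theta$, so it does not depend on $w$. It also satisfies $\cD G=0$. Hence it is a function of $a$ alone, that is, a gauge transformation on $\mathbb R^{N+1}$. The converse is immediate.
\end{proof}

If the original pair is polynomial in all its variables, or independent of $x$ and $t$, then so is \eqref{nf}. The gauge matrix is entire in the derivatives, but need not be polynomial.

\section{Lax representations of the smallest size.}

Sizes can be compared only among pairs which carry the whole system. For arbitrary functions $u_k(x,t)$, put
\[
B=C-u_1A+\sum_{k,j}P_{k,j}\,\partial_x^j\Delta_k .
\]
The added term vanishes on solutions. By \eqref{zc} and \eqref{P},
\begin{equation}\label{off}
A_t-B_x+[A,B]=\sum_{k=1}^N\chi_k\Delta_k .
\end{equation}

Let the pair depend holomorphically on a parameter $\lambda$; no dependence is also allowed. We call it \emph{faithful} at a point of the jet space if the matrices $\chi_1,\dots,\chi_N$ satisfy there no nontrivial linear relation with coefficients independent of $\lambda$. At such a point, the vanishing of \eqref{off} for all $\lambda$ is equivalent to the whole system \eqref{sys}. A pair is \emph{faithful} if it is faithful at some point.

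For fixed $\lambda$, a pair of size $n\ge2$ is \emph{irreducible} if no gauge transformation makes $A$ block triangular. A \emph{gradient pair} is a Lax pair in which $A$ depends only on the derivatives $w$, of any order. Nothing further is assumed about $C$.

\subsection{Classification of gradient pairs.}

A family of constant matrices is called irreducible if it has no nontrivial common invariant subspace.

\begin{lemma}\label{l3}
Let $(M_k)$ and $(M_k')$, $0\le k\le N$, be irreducible families of traceless $n\times n$ matrices. Every nonzero space of solutions $Y(y)$ of
\begin{equation}\label{Y}
\partial_kY=M_kY-YM_k',\qquad k=0,\dots,N,
\end{equation}
which is stable under all $\partial_k$ contains a constant invertible matrix. If $M_k'=M_k$, the only traceless solution is zero.
\end{lemma}

\begin{proof}
A solution is determined by $Y(0)$, so the space has finite dimension. The commuting operators $\partial_k$ have a common eigenvector $e^{\sum c_ku_k}Y_0$ in it, and $M_kY_0=Y_0(M_k'+c_k)$. The kernel of $Y_0$ is invariant under all $M'_k$, so $Y_0$ is invertible. Comparing traces gives $c_k=0$. If $M_k'=M_k$, then $Y_0$ is a nonzero scalar by Schur's lemma, so it cannot be traceless.
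\end{proof}

\begin{theorem}\label{t2}
Let $C,M$ be constant traceless $n\times n$ matrices with $(\ad C)^{N+1}M=0$. Then $C$ and
\begin{equation}\label{lin}
A=\sum_{k=0}^NM_k\,u_{k,x},\qquad M_k=(\ad C)^{N-k}M,
\end{equation}
form a Lax pair. For $n\geq2$ this gives a bijection between the conjugacy classes of those $(C,M)$ for which the family $(M_k)$ is irreducible and the gauge classes of irreducible gradient pairs.
\end{theorem}

\begin{proof}
The first statement follows from \eqref{det}.

For a gradient pair the $P_{k,0}$ depend only on $w$, so the matrices $A_k=M_k$ in \eqref{nf} are constant. If the pair is irreducible, so is the family $(M_k)$. The scalar gauge $\exp(\frac1n\sum u_k\tr M_k)$ makes the $M_k$ traceless. Equation \eqref{det} now reads
\[
M_{k-1}=\partial_kC+[C,M_k],\qquad M_{-1}=0 .
\]
Its trace shows that $\tr C$ depends only on $t$, and a scalar gauge depending on $t$ removes $\tr C$. Differentiating the equation, we find that every first partial derivative of $C$ is a traceless solution of \eqref{Y} with $M'_k=M_k$. By Lemma \ref{l3}, $C$ is constant. This gives \eqref{lin} with $M=M_N$ and $(\ad C)^{N+1}M=0$.

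A gauge transformation between two pairs \eqref{lin} satisfies $dG=\Theta G-G\Theta'$, and so solves \eqref{Y}. By Lemma \ref{l3} the two families are conjugate. Once they are made equal, the difference of the two matrices $C$ is traceless and commutes with all $M_k$, so it vanishes.

It remains to show that an irreducible family gives an irreducible pair. If $A$ is block triangular in some gauge, then so are $\Theta$, $F$ and the covariant derivatives of the components of $F$. In the gauge \eqref{lin}, the matrices $F(\partial_j,\partial_k)$ and their covariant derivatives are, up to sign, the iterated commutators of the $M_k$. They span $[\mathfrak g,\mathfrak g]$, where $\mathfrak g$ is the Lie algebra generated by the $M_k$. An irreducible subalgebra of $\mathfrak{sl}_n$ is semisimple \cite[\S19.1]{Hum}. Hence $[\mathfrak g,\mathfrak g]=\mathfrak g$, which has no nontrivial invariant subspace.
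\end{proof}

Let $e_{\mu\nu}$ be the matrix units and $E=\sum_{\mu=1}^{n-1}e_{\mu+1,\mu}$. The pair of \cite{Pop} is the case
\[
n=N,\qquad C=-\lambda E,\qquad M=\lambda\sum_{\mu=1}^{N-1}\mu\,e_{\mu,\mu+1}
\]
of \eqref{lin}.

\subsection{The smallest gradient pair.}

From now on $N\ge2$ and $n\geq 2$. The matrices
\[
K=\sum_{\mu=1}^{n-1}\mu(n-\mu)e_{\mu,\mu+1},\qquad H=\sum_{\mu=1}^n(n+1-2\mu)e_{\mu\mu}
\]
satisfy $[K,E]=H$, $[H,K]=2K$ and $[H,E]=-2E$. Hence the one-form
\[
S=K\,du_N+H\,du_{N-1}-2E\,du_{N-2}
\]
satisfies $LS=[-E,S]$.

Put $p=(1,u_{1,x},\dots,u_{N,x})$. For a pair of the form \eqref{nf} we have $A=\Theta(p)$, and \eqref{iF} gives
\begin{equation}\label{Fcp}
\sum_{k=1}^Nc_k\chi_k=F(c,p)=d\Theta(c,p)+[\Theta(p),\Theta(c)],\qquad c=(0,c_1,\dots,c_N).
\end{equation}

\begin{lemma}\label{l4}
Consider a pair of the form \eqref{nf}, polynomial in $\lambda$, with $\Theta=\lambda S+O(\lambda^2)$ and $d\Theta=O(\lambda^3)$.

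\noindent
(i) It is irreducible for all but finitely many $\lambda$, and $\lambda$ cannot be removed by a gauge transformation.

\noindent
(ii) It is faithful at a point with $u_{N,x}\ne0$, provided that $v=0$ is the only vector in $\mathbb C^{N+1}$ such that
\begin{equation}\label{v}
v_N=v_{N-1}=v_{N-2}=0,\qquad F(v,p)=0\ \text{ for all }\lambda .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Fcp}, $F(c,p)=\lambda^2[S(p),S(c)]+O(\lambda^3)$. At a point with $u_{N,x}=u_{N-2,x}=1$ and $u_{N-1,x}=0$ this gives
\[
\chi_N=2\lambda^2H+O(\lambda^3),\qquad \chi_{N-1}=-2\lambda^2(K+2E)+O(\lambda^3).
\]
The invariant subspaces of $H$ are coordinate subspaces, and $K+2E$ preserves no nontrivial one. By Burnside's theorem these two matrices generate the full matrix algebra. So do $\lambda^{-2}\chi_N$ and $\lambda^{-2}\chi_{N-1}$, outside the zeros of a nonzero polynomial in $\lambda$. For these $\lambda$ the matrix $A$ cannot be made block triangular, since the $\chi_k$ would then be block triangular too. The gauge invariant $\tr\chi_N^2=4\lambda^4\tr H^2+O(\lambda^5)$ depends on $\lambda$. This proves (i).

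Suppose $F(c,p)=0$ for all $\lambda$, with $c_0=0$. Then $S(c)$ commutes with the nonzero element $S(p)$ of a copy of $\mathfrak{sl}_2$, so $S(c)=\kappa S(p)$ for some number $\kappa$. The vector $v=c-\kappa p$ satisfies \eqref{v}, so it vanishes. Its component $v_0=-\kappa$ gives $\kappa=0$, and thus $c=0$.
\end{proof}

Now take $n=\lceil N/2\rceil+1$, and define the $n\times n$ one-form $T$ by
\begin{equation}\label{T}
T_{\mu\nu}=(-1)^{\mu-1}\binom{n-1+\mu-\nu}{\mu-1}\,du_{\,n-1-\mu+\nu},\qquad du_{N+1}=0 .
\end{equation}
The same binomial pattern occurs in the $N\times N$ matrices found for $N=3,4$ in \cite{PAPP}. There the fields occupy other diagonals, and the lowest diagonals contain the auxiliary functions.

\begin{theorem}\label{t3}
Let $N\ge2$. Every faithful gradient pair which is irreducible for a dense set of values of $\lambda$ has size at least $\lceil N/2\rceil+1$. This size is attained by
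\begin{equation}\label{small}
A=\lambda S(p)+\lambda^2T(p),\qquad C=-E .
\end{equation}
The pair \eqref{small} is faithful wherever $u_{N,x}\neq0$. It is irreducible for all but finitely many $\lambda$, and its parameter is not removable.
\end{theorem}

\begin{proof}
Suppose that the size $n$ satisfies $2n-1\le N$. For each $\lambda$ in the dense set, bring the pair to the form \eqref{lin}. Let $C'$ be the nilpotent part of $C$. The matrix $M$ lies in the generalized kernel of $\ad C$, on which $\ad C=\ad C'$. Since $(C')^n=0$, we have $(\ad C')^{2n-1}=0$. Therefore $M_0=(\ad C)^NM=0$. As $\chi_k=[A,M_k]$, it follows that
\[
\sum_{k=1}^Nu_{k,x}\chi_k=[A,A]=0 .
\]
This identity is gauge invariant, and by continuity it holds for all $\lambda$. So the $\chi_k$ are dependent wherever $(u_{1,x},\dots,u_{N,x})\neq0$. Linear dependence is a closed condition, so the pair is nowhere faithful. Hence a faithful pair has $2n-1\ge N+1$, which is the stated bound.

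Now let $n=\lceil N/2\rceil+1$, so that $N\le 2n-2$. The matrix $e_{1n}$ is a highest weight vector of weight $2n-2$ for the adjoint action of $K,H,E$. Thus the matrices
\[
T_k=(-\ad E)^{2n-2-k}e_{1n},\qquad k=0,\dots,2n-2,
\]
form a weight basis of an irreducible module. In particular $[E,T_0]=0$, and for $k<2n-2$ the commutator $[K,T_k]$ is a nonzero multiple of $T_{k+1}$. By the binomial formula, \eqref{T} is $T=\sum_{k=0}^NT_kdu_k$. Hence $LT=[-E,T]$, and \eqref{small} is a Lax pair with $\Theta=\lambda S+\lambda^2T$.

Lemma \ref{l4} applies to this pair. Let $v$ satisfy \eqref{v}. Then $S(v)=0$, and the coefficient of $\lambda^3$ in $F(v,p)$ gives $[S(p),T(v)]=0$. Suppose $v\ne0$, and let $m\le N-3$ be the largest index with $v_m\neq0$. The component of $[S(p),T(v)]$ along $T_{m+1}$ is $u_{N,x}v_m[K,T_m]$, which is not zero. This contradiction shows that $v=0$.
\end{proof}

For example, for $N=4$ we obtain the $3\times3$ spectral problem with
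\[
A=2\lambda\begin{pmatrix}u_{3,x}&u_{4,x}&0\\-u_{2,x}&0&u_{4,x}\\0&-u_{2,x}&-u_{3,x}\end{pmatrix}
+\lambda^2\begin{pmatrix}u_{2,x}&u_{3,x}&u_{4,x}\\-3u_{1,x}&-2u_{2,x}&-u_{3,x}\\6&3u_{1,x}&u_{2,x}\end{pmatrix},
\]
and the time equation $\Psi_t=-u_1\Psi_x-E\Psi$.

\section{The $2\times2$ and scalar Lax representations for arbitrary $N$.}

The bound of Theorem \ref{t3} no longer applies when $A$ may contain the fields themselves. For $3\le m\le N$ put
\[
\omega_m=\sum_{i=0}^m\frac{(-u_{N-1})^i\,u_N^{\,m-i}}{i!}\,du_{N-m+i},\qquad \rho_m=\omega_m(p).
\]
Then $L\omega_m=0$. Indeed, the term obtained by differentiating the coefficient with index $i+1$ cancels the term obtained from $L\,du_{N-m+i}=du_{N-m+i+1}$, and $L\,du_N=0$. In particular, the polynomials $\rho_m$ satisfy $\rho_{m,t}=-(u_1\rho_m)_x$. For $N=3$, for instance,
\[
\rho_3=u_3^3-u_2u_3^2u_{1,x}+\tfrac12u_2^2u_3u_{2,x}-\tfrac16u_2^3u_{3,x}.
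\]

\begin{theorem}\label{t4}
For every $N\ge2$ the matrices
\begin{equation}\label{two}
A=\begin{pmatrix}\lambda u_{N-1,x}&\lambda u_{N,x}\\[2pt]
-2\lambda u_{N-2,x}+\sum_{m=3}^N\lambda^m\rho_m&-\lambda u_{N-1,x}\end{pmatrix},
\qquad C=\begin{pmatrix}0&0\\-1&0\end{pmatrix}
\end{equation}
form a polynomial Lax pair without explicit $x$ or $t$. It is faithful wherever $u_Nu_{N,x}\ne0$. It is irreducible for all but finitely many $\lambda$, and its parameter is not removable.
\end{theorem}

\begin{proof}
Here $n=2$, $C=-E$ and $\Theta=\lambda S+\omega E$, where $\omega=\sum_{m=3}^N\lambda^m\omega_m$. Equation \eqref{inv} follows from $LS=[-E,S]$ and $L\omega=0$. Lemma \ref{l4} applies. For $v$ as in \eqref{v},
\[
0=F(v,p)=d\omega(v,p)\,E+\lambda\,\omega(v)\,(u_{N,x}H-2u_{N-1,x}E).
\]
The coefficient of $H$ gives $\omega_m(v)=0$ for $m=3,\dots,N$. Now $\omega_m(v)$ equals $u_N^mv_{N-m}$ plus terms containing components of $v$ with larger indices. Hence $v_{N-3},\dots,v_0$ vanish in turn.
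\end{proof}

Building Lax pairs from conservation laws is an idea of Calogero and Nucci \cite{CN}. Their pairs are gauge-transformed matrix conservation laws \cite{Sak2}, whereas \eqref{two} is irreducible.

To obtain the scalar form where $u_{N,x}\ne0$, write $\Psi=(\psi_1,\psi_2)^T$ and eliminate $\psi_2$. In terms of the entries $A_{\mu\nu}$ of \eqref{two},
\[
\psi_{1,xx}=\frac{A_{12,x}}{A_{12}}\psi_{1,x}+\Big(A_{12}\Big(\frac{A_{11}}{A_{12}}\Big)_x+A_{11}^2+A_{12}A_{21}\Big)\psi_1,\qquad \cD\psi_1=0 .
\]
Put $\psi_1=\sqrt{u_{N,x}}\,\Phi$ and use $\cD u_{N,x}=-u_{1,x}u_{N,x}$. For every $N\geq 2$ this gives the energy-dependent Schr\"odinger problem
\begin{equation}\label{scalar}
\begin{aligned}
\Phi_{xx}&=\Big(Z_0+\lambda Z_1+\lambda^2Z_2+u_{N,x}\sum_{m=3}^N\lambda^{m+1}\rho_m\Big)\Phi,\\
\Phi_t&=\tfrac12u_{1,x}\Phi-u_1\Phi_x,
\end{aligned}
\end{equation}
where
\begin{gather*}
Z_0=\frac{3u_{N,xx}^2-2u_{N,x}u_{N,xxx}}{4u_{N,x}^2},\qquad
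Z_1=u_{N,x}\Big(\frac{u_{N-1,x}}{u_{N,x}}\Big)_x,\\
Z_2=u_{N-1,x}^2-2u_{N,x}u_{N-2,x}.
\end{gather*}
For $N=2$, with $\lambda$ replaced by $\lambda^2$, this is the second scalar pair of \cite{Pop}. For $N=3$ it has order two, while the scalar problems of \cite{Pop} have order three.

\section{Non-polynomial Lax representations.}

The regularity assumed in Theorem \ref{t1} cannot be weakened to rational dependence on the derivatives. The operator $R=u_{N,x}^{-1}D$ commutes with $\cD$, a fact which underlies the non-polynomial conservation laws of \cite{PAPP,Pop,GTLF}. So all $R^ja_k$ are annihilated by $\cD$. For any matrix function $f$ of finitely many of them,
\[
A=u_{N,x}\,f,\qquad C=0
\]
satisfies \eqref{zc} on the set $u_{N,x}\ne0$.

Take $N\geq2$, $n=1$ and $f=(R^ja_{N-1})^2$ with $j\ge1$. By \eqref{P}, the coefficient of $u_{N-1}^{(2j)}$ in $\chi_{N-1}$ is $2(-1)^ju_{N,x}^{1-2j}$. For $n=1$ the $\chi_k$ are gauge invariant, and they have order at most $2r$ when $A$ has order $r$. Therefore no gauge transformation, even a local one, lowers the order of this rational pair below $j$. Rational Lax pairs of \eqref{sys} thus have unbounded order, while all polynomial ones reduce to order at most one.

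\end{document}
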